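\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\fk#1{{\mathfrak{#1}}}
\def\Aut{\mathop{\rm Aut}\nolimits}
\def\Ad{\mathop{\rm Ad}\nolimits}
\def\rad{\mathop{\rm rad}\nolimits}
\def\hgt{\mathop{\rm ht}\nolimits}
\def\qed{{\hfill $\Box$}\medskip}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Transitive Actions of Lie Groups
\vspace{0.1cm}\\
of Maximal Dimension
\vspace{0.1cm}\\
on Compact Complex Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
For every $n$ we find the largest possible dimension of the automorphism group of a compact homogeneous complex manifold of dimension $n$, and we describe all manifolds that attain it. Remmert asked whether the answer is $n^2+2n$, as it is for proper actions, and Snow and Winkelmann found counterexamples starting from $n=19$. We prove that the answer is $n^2+2n$ for $n\le 18$, and is $3^k+3k+j(j+2)$ for $n=3k+1+j\ge 19$, $0\le j\le 2$. For $n\le 18$ we also list all compact homogeneous manifolds whose automorphism group has dimension at least $n^2+1$.
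\end{quotation}

\setcounter{section}{-1}

\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n\ge 2$, and let $\Aut(M)$ be its group of holomorphic automorphisms. Two basic questions about holomorphic transformation groups are how large a Lie group $G\subset\Aut(M)$ can be, and which manifolds carry the largest groups.

Suppose first that $G$ acts {\it properly}, that is, the map $(g,p)\mapsto(gp,p)$ from $G\times M$ to $M\times M$ is proper. Then the isotropy subgroups embed in $U_n$, and therefore
\begin{equation}
\dim_{\RR}G\le n^2+2n.\label{kaup}
\end{equation}
Kaup \cite{Ka} proved that equality occurs only for the ball, $\CC^n$ and $\CC\PP^n$, and that the action is transitive whenever $\dim_{\RR}G>n^2$. The actions in this range were classified by Isaev and Krantz \cite{IKra} and Isaev \cite{I} down to dimension $n^2+2$, and by Isaev and Kruzhilin \cite{IKru} in dimension $n^2+1$.

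Without properness, transitivity gives no bound, as the groups of maps $(z,w)\mapsto(z+a,w+f(z))$ of $\CC^2$, with $f$ a polynomial of bounded degree, show. Nor does compactness of $M$, as the Hirzebruch surfaces show. The two conditions together do give a bound, and this is the situation that we study. For compact $M$ the group $\Aut(M)$ is a complex Lie group (see \cite{BM}), and we set
$$
d(M):=\dim_{\CC}\Aut(M).
$$
The manifold is {\it homogeneous} if $\Aut(M)$ is transitive on it. Let $d_n$ be the supremum of $d(M)$ over all compact homogeneous manifolds of dimension $n$.

If $M$ is homogeneous and K\"ahler, it is the product of a torus and a flag manifold (see \cite{BR}), and $d(M)\le n^2+2n$. Remmert asked whether this inequality holds for all compact homogeneous manifolds (see \cite[p.~99]{Ak}). The number $d_n$ is finite, and the estimate in \cite[Section 3.8]{Ak} is roughly $(n+2)^n$. Snow and Winkelmann \cite{SW}, using ideas of Otte, constructed examples with $n=3k+1$ and $d(M)=3^k+3k$, which violate Remmert's inequality for $k\ge 6$. Snow \cite{Sn} then proved that
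$$
d_n\le n^2-1+\binom{2n-1}{n-1}\quad\hbox{for $n\ge 3$}.
$$
As far as we know, these are the best earlier results. They place the exponential growth rate of $d_n$ between $3^{1/3}$ and $4$, and they do not identify the dimension in which Remmert's inequality first fails.

In this paper we determine $d_n$ for every $n$. We prove that
\begin{equation}
d_n=\left\{
\begin{array}{ll}
n^2+2n, & n\le 18,\\
3^k+3k+j(j+2), & n=3k+1+j\ge 19,\quad 0\le j\le 2.
\end{array}\right.\label{mainformula}
\end{equation}
For $n\le 18$ the only extremal manifold is $\CC\PP^n$. For $n\ge 19$ the extremal manifolds are the products $M_{\Gamma}\times\CC\PP^j$, where $M_{\Gamma}$ is obtained by the Snow--Winkelmann construction from an arbitrary lattice $\Gamma$ in a certain solvable group. For $n\le 18$ we describe the whole range $d(M)\ge n^2+1$, which is the analogue of the range covered for proper actions by \cite{Ka}, \cite{IKra}, \cite{I}, \cite{IKru}. The full statement is Theorem \ref{main}.

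In Section \ref{fibration} we recall that $M$ fibers over a flag manifold $S/P$, single out the simple factors of $S$ that twist the fibration, and accordingly divide the manifolds into three types. Types I and II are treated in Theorems \ref{type1} and \ref{type2}. There we use only that the fiber is a quotient of a unimodular group, which limits the determinant of a certain bundle on $S/P$. The idea of estimating $d(M)$ through such a determinant is that of \cite{Sn}.

Unimodularity is not enough for type III, where a factor of rank at least 2 is involved: it leaves room for values of $d(M)$ near $3^{n/2}$. In Section \ref{sectype3} we exclude these values by a new argument. The lattice that defines the fiber forces traces to vanish on each layer of a nilpotent Lie algebra separately. A large positive weight must therefore be balanced by negative weights in its own layer. Each of these lies at the end of a long string for a principal subalgebra $\fk{sl}_2$, and the strings add to the dimension of $M$ (see Lemma \ref{key}). The results for the three types are combined in Section \ref{secmain}.

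\section{The Normalizer Fibration}\label{fibration}

From now on $M$ is compact and homogeneous. Dimensions and modules are complex unless stated otherwise, and a {\it lattice} is a discrete cocompact subgroup.

Write $M=G/H$, where $G$ is the universal cover of $\Aut(M)^0$, and let $\fk{g}$, $\fk{h}$ be the Lie algebras of $G$, $H$. By a theorem of Tits and Borel--Remmert (see \cite{T}, \cite{BR}, \cite[Chapter 3]{Ak}), the normalizer $J$ of $H^0$ is parabolic. This means that $J$ is connected and contains the radical of $G$, and that $G/J$ is a flag manifold. The fiber of $G/H\to G/J$ is the quotient of the connected complex Lie group $L:=J/H^0$ by the lattice $H/H^0$.

Fix a Levi subgroup of $G$, and let $S$ be the product of those of its simple factors $S_i$ that act non-trivially on $G/J$. Let $\fk{v}$ be the sum of $\rad\fk{g}$ and the Lie algebras of the other simple factors. Then the Lie algebras of $G$ and $J$ are
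$$
\fk{g}=\fk{s}\ltimes\fk{v},\qquad \fk{j}=\fk{p}\ltimes\fk{v},
$$
where $\fk{p}$ is the Lie algebra of a product $P$ of proper parabolic subgroups $P_i\subset S_i$, and $G/J=S/P$. Let $\pi:\fk{j}\to\fk{l}:=\fk{j}/\fk{h}$ be the projection, and set
$$
\fk{e}:=\pi(\fk{v}),\qquad e:=\dim\fk{e},\qquad \fk{i}:=\fk{p}\cap\pi^{-1}(\fk{e}).
$$
Then $\fk{e}$ is an ideal in $\fk{l}$, $\fk{i}$ is an ideal in $\fk{p}$, and $\fk{l}/\fk{e}=\fk{p}/\fk{i}$. Hence
\begin{equation}
n=\dim S/P+\dim\fk{p}/\fk{i}+e.\label{dimM}
\end{equation}
The intersection of the spaces $\Ad(s)(\fk{v}\cap\fk{h})$, $s\in S$, is an ideal of $\fk{g}$ contained in $\fk{h}$, so it is zero. Thus
\begin{equation}
\hbox{the kernel of $\pi:\fk{v}\to\fk{e}$ contains no non-zero $S$-submodule.}\label{effective}
\end{equation}

Choose a maximal torus $T\subset P$ and root vectors $X_{\alpha}$ of $\fk{s}$. We order the roots so that $\fk{p}$ contains all {\it negative} root vectors. Let $R\supset T$ be the reductive Levi subgroup of $P$, and let $\fk{u}=\bigoplus\fk{u}_i$ be the Lie algebra of the unipotent radical of $P$. We denote by $V_{\lambda}$ the irreducible module with highest weight $\lambda$. Its highest weight vector generates it under $\fk{p}$, so by (\ref{effective}) no highest weight vector of $\fk{v}$ is annihilated by $\pi$.

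The height of a positive root $\beta$ is denoted by $\hgt\beta$. We write $\beta<\gamma$ if $\gamma$ is obtained from $\beta$ by successively adding simple roots, every intermediate sum being a root. It is well known that this happens exactly when $\gamma-\beta$ is a non-empty sum of simple roots. A set of positive roots is a {\it lower set} if it contains, with each root, all smaller ones. It is an {\it antichain} if no two of its elements are comparable.

For a $P$-module $E$, let $\delta(E)$ be the sum of its weights, counted with multiplicities. We need the following standard fact on globally generated bundles.

\begin{lemma}\label{det}\sl Let $V$ be an $S$-module and $\varphi:V\to E$ a surjective homomorphism of $P$-modules. Then $\delta(E)$ is dominant. If $\ker\varphi$ contains no non-zero $S$-submodule, then
$$
\dim V\le\dim V_{\delta(E)}+\dim E-1.
$$
\end{lemma}

\noindent{\bf Proof:} We can assume that $a:=\dim E>0$. Every $v\in V$ defines the section $s\mapsto\varphi(s^{-1}v)$ of the bundle ${\cal E}:=S\times_PE$, and these sections generate ${\cal E}$. Hence $\det{\cal E}$ has a non-zero section. By the Borel--Weil theorem, $\delta(E)$ is dominant and $H^0(S/P,\det{\cal E})=V_{\delta(E)}$.

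Under the second assumption $V$ embeds in $H^0(S/P,{\cal E})$. The $(a-1)$-tuples of elements of $V$ that are dependent at a given point form a set of codimension at least 2. Therefore generic $v_1,\dots,v_{a-1}\in V$ are independent outside a subvariety of $S/P$ of codimension at least 2. If the section $v\wedge v_1\wedge\dots\wedge v_{a-1}$ of $\det{\cal E}$ vanishes, then outside this subvariety $v$ is a combination of $v_1,\dots,v_{a-1}$ with holomorphic coefficients. The coefficients extend to $S/P$ and so are constant. We have obtained a linear map $V\to V_{\delta(E)}$ with kernel of dimension $a-1$.\qed

We call a factor $S_i$ {\it active} if $\fk{u}_i\not\subset\fk{i}$. Let $S_0$ be the product of the remaining factors, $P_0:=P\cap S_0$, and $m:=\dim S_0/P_0$. For an active factor $S_i$, let $r_i$ be its rank and $N_i$ the number of its positive roots. Let $\Psi_i$ be the set of its positive roots $\beta$ with $X_{-\beta}\notin\fk{i}$, and put
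$$
c_i:=r_i+N_i+|\Psi_i|,\qquad n':=e+\sum_{S_i\ \rm active}c_i,\qquad\delta:=\delta(\fk{e}).
$$

\begin{proposition}\label{basic}\sl The following holds.

\noindent (i) The weight $\delta$ is the sum of all roots $\beta$ with $X_{-\beta}\in\fk{u}\setminus\fk{i}$.

\noindent (ii) For every active factor, $\Psi_i$ is a lower set that contains all simple roots of $S_i$.

\noindent (iii) We have $n\ge m+n'$, with equality only if $\fk{p}_0\subset\fk{i}$.

\noindent (iv) We have $\dim\fk{v}\le\dim V_{\delta}+e-1$.

\noindent (v) We have $\dim S_0\le m(m+2)$, with equality only if $S_0/P_0=\CC\PP^m$.
\end{proposition}

\noindent{\bf Proof:} The ideal $\fk{i}$ is the sum of some root spaces and a subspace of the Lie algebra $\fk{t}$ of $T$. If it contains a root vector of $R$, it contains the corresponding coroot and the opposite root vector. Since $L$ has a lattice, it is unimodular, and so $\delta(\fk{l})=0$. Thus $\delta=-\delta(\fk{p}/\fk{i})$, which gives (i). Lemma \ref{det} and (\ref{effective}) give (iv) and show that $\delta$ is dominant.

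The set $\Psi_i$ is a lower set because $\fk{i}$ is an ideal. By (i), the component of $\delta$ corresponding to an active factor is non-zero. A non-zero dominant weight of a simple Lie algebra involves every simple root with a positive coefficient. Hence every simple root of $S_i$ occurs in some element of $\Psi_i$, and (ii) follows.

By (ii), all roots of active factors vanish on $\fk{i}\cap\fk{t}$. Hence $\fk{i}\cap\fk{t}\subset\fk{p}_0$, and $\fk{i}$ contains no positive root vector of an active factor. The contribution of an active factor to the first two terms of (\ref{dimM}) is therefore $\dim S_i-(N_i-|\Psi_i|)=c_i$. Thus $n=m+n'+\dim\fk{p}_0/(\fk{i}\cap\fk{p}_0)$, which gives (iii).

To obtain (v), we apply (\ref{kaup}) and Kaup's description of the case of equality to a compact form of $S_0$ acting on $S_0/P_0$.\qed

We say that $M$ is of {\it type I} if there are no active factors, of {\it type II} if there are active factors and all of them have rank 1, and of {\it type III} if some active factor has rank at least 2. For types II and III we have $\delta\ne 0$, and hence $e\ge 1$.

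\section{Manifolds of Type I}

Here the problem reduces to the known classification of proper actions. Let ${\cal Q}_3$ denote the non-singular quadric in $\CC\PP^4$.

\begin{theorem}\label{type1}\sl If $M$ is of type I and $d(M)\ge n^2+1$, then $M$ is holomorphically equivalent to one of $\CC\PP^n$, $\CC\PP^{n-1}\times\CC\PP^1$, ${\cal Q}_3$.
\end{theorem}

\noindent{\bf Proof:} We have $\delta=0$, so Proposition \ref{basic} gives $\dim\fk{v}\le e\le n-m$ and
$$
d(M)\le m(m+2)+n-m.
$$
For $m<n$ the right-hand side is at most $n^2$. Hence $m=n$, $\fk{v}=0$ and $M=S/P$. A maximal compact subgroup of $\Aut(M)^0$ then has real dimension $d(M)\ge n^2+1$ and acts on $M$ effectively and properly. According to \cite{Ka}, \cite{IKra}, \cite{I}, \cite{IKru}, the only compact simply-connected manifolds that admit such an action are the three named in the theorem.\qed

\section{Manifolds of Type II}

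We first describe the examples. The construction is due to Snow and Winkelmann \cite{SW}.

Let $k\ge 1$, and let $B\subset SL_2(\CC)$ be the subgroup of lower triangular matrices. Let $W_k$ be the tensor product of the adjoint representations of the $k$ factors of $SL_2(\CC)^k$, and let $W_k'\subset W_k$ be the sum of all weight spaces other than the highest one. Then $W_k'$ is a $B^k$-invariant hyperplane. The group
$$
L_k:=B^k\ltimes(W_k/W_k')
$$
is isomorphic to $(\CC^*)^k\ltimes\CC^{k+1}$, where $(t_1,\dots,t_k)$ acts by
\begin{equation}
(z_0,z_1,\dots,z_k)\mapsto\left((t_1\cdots t_k)^2z_0,\,t_1^{-2}z_1,\dots,t_k^{-2}z_k\right).\label{torus}
\end{equation}
For a lattice $\Gamma\subset L_k$, let $H_{\Gamma}$ be its inverse image in $B^k\ltimes W_k$, and set
$$
M_{\Gamma}:=\left(SL_2(\CC)^k\ltimes W_k\right)/H_{\Gamma}.
$$
This manifold is a bundle over $(\CC\PP^1)^k$ with fiber $L_k/\Gamma$, so it is compact and has dimension $3k+1$. It is not simply-connected, since $H_{\Gamma}$ is disconnected. The Lie algebra $W_k'$ of $H_{\Gamma}$ contains no non-zero ideal of $\fk{sl}_2^k\ltimes W_k$. Hence for every $j\ge 0$ we have
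\begin{equation}
d(M_{\Gamma}\times\CC\PP^j)\ge 3^k+3k+j(j+2).\label{lower}
\end{equation}

Lattices exist for every $k$. Indeed, let ${\cal O}$ be the ring of integers of a totally real number field of degree $k+1$, with embeddings $\tau=(\tau_0,\dots,\tau_k)$. Set
$$
\Lambda:=\tau({\cal O})+i\tau({\cal O}),\qquad
\Delta:=\left\{\left(\tau_1(u)^{-1},\dots,\tau_k(u)^{-1}\right):u\in{\cal O}^*\right\}.
$$
Then $\Lambda$ is a lattice in $\CC^{k+1}$, and by Dirichlet's unit theorem $\Delta$ is a lattice in $(\CC^*)^k$. The element of $\Delta$ defined by $u$ acts in (\ref{torus}) as multiplication by $\tau(u^2)$. So $\Delta\ltimes\Lambda$ is a lattice in $L_k$.

\begin{remark}\rm Every lattice $\Gamma\subset L_k$ gives rise to a number field in a similar way. By the theorem of Mostow quoted in Section \ref{sectype3}, $\Lambda:=\Gamma\cap\CC^{k+1}$ is a lattice, and hence so is the image $\Delta$ of $\Gamma$ in $(\CC^*)^k$. The action of $\Delta$ on $\Lambda\otimes\QQ$ generates a commutative semisimple $\QQ$-algebra. A non-trivial idempotent in it would make the product of some, but not all, of the multipliers in (\ref{torus}) of modulus 1 on $\Delta$, which contradicts cocompactness. So the algebra is a field. The moduli of the multipliers are distinct, so the field has $k+1$ archimedean places, and $\CC$ has the same dimension over all the corresponding completions. Thus the field is either totally real of degree $k+1$ or totally imaginary of degree $2k+2$, and $\Delta$ acts through a subgroup of finite index in its group of units.
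\end{remark}

\begin{theorem}\label{type2}\sl Let $M$ be of type II with $k$ active factors. Then $j:=n-3k-1\ge 0$ and
$$
d(M)\le 3^k+3k+j(j+2).
$$
If equality holds, then $M$ is holomorphically equivalent to $M_{\Gamma}\times\CC\PP^j$ for some lattice $\Gamma\subset L_k$.
\end{theorem}

\noindent{\bf Proof:} Every active factor has $c_i=3$, and $V_{\delta}=W_k$. By Proposition \ref{basic} we have $m+e-1\le j$ and
$$
d(M)\le m(m+2)+3k+3^k+e-1\le 3^k+3k+j(j+2).
$$

Suppose that equality holds. Then $m=j$, $e=1$, $S_0/P_0=\CC\PP^j$, $\fk{p}_0\subset\fk{i}$ and $\dim\fk{v}=3^k$. Since $e=1$, the module $\fk{v}$ embeds in $H^0(S/P,S\times_P\fk{e})=W_k$, so $\fk{v}=W_k$. The group $S$ acts trivially on $\fk{v}/\rad\fk{g}$, and $W_k$ is irreducible. Hence $\fk{v}$ is solvable and therefore abelian. Thus
$$
G=S_0\times\left(SL_2(\CC)^k\ltimes W_k\right).
$$
The tori of the active factors act trivially on $\pi(\fk{p}_0)\subset\fk{e}$ and non-trivially on the line $\fk{e}$, so $\pi(\fk{p}_0)=0$. Comparing dimensions, we obtain $\fk{h}=\fk{p}_0\oplus W_k'$. Therefore $L=L_k$ and $H=P_0\times H_{\Gamma}$, where $\Gamma:=H/H^0$.\qed

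\section{Manifolds of Type III}\label{sectype3}

For $n\ge 19$ we write $n=3K+1+j$ with $0\le j\le 2$, and set
$$
D(n):=3^K+3K+j(j+2).
$$
Here $K\ge 6$, and induction on $K$ gives
\begin{equation}
n^2+2n\le(3K+3)(3K+5)\le 2\cdot 3^{K-1},\qquad 3K+6<0.038\cdot 3^K.\label{numbers}
\end{equation}
Our aim is to show that manifolds of type III are never extremal.

\begin{theorem}\label{type3}\sl Let $M$ be of type III. Then $d(M)\le n^2$ if $n\le 18$, and $d(M)<D(n)$ if $n\ge 19$.
\end{theorem}

The proof requires four lemmas. The first one strengthens the unimodularity of $L$. Let $\fk{n}$ be the largest nilpotent ideal of $\fk{l}$, and let $\fk{n}^1:=\fk{n}$, $\fk{n}^{\nu+1}:=[\fk{n},\fk{n}^{\nu}]$. We use the following result of Mostow and Malcev (see \cite[Chapters II, VIII]{R}, \cite[Chapter 3]{W}): {\it a lattice in a simply-connected complex Lie group intersects the nilradical, and every term of its lower central series, in a lattice.}

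\begin{lemma}\label{trace}\sl Let $Y:=\fk{n}^{\nu}/\fk{n}^{\nu+1}$ and $a\ge 1$. For every element of $\fk{l}$, the sum of its traces on the $a$-dimensional composition factors of the $\fk{l}$-module $Y$, counted with multiplicities, is zero.
\end{lemma}

\noindent{\bf Proof:} Let $\tilde L$ be the universal cover of $L$ and $\Gamma\subset\tilde L$ a lattice. Every irreducible holomorphic $\tilde L$-module is irreducible under $\Gamma$. This is a form of the Borel density theorem. Indeed, a $\Gamma$-invariant subspace is a point of a Grassmannian whose $\tilde L$-orbit is compact and carries an invariant probability measure. The radical of $\tilde L$ acts by scalars, so this orbit is a flag manifold of a complex semisimple group. Having an invariant probability measure, it is a point.

Let $\chi:\tilde L\to\CC^*$ be the product of the determinants of the $a$-dimensional composition factors of $Y$. By the result quoted above, $Y$ contains a $\Gamma$-invariant lattice $\Lambda$. Since $\Lambda\otimes\CC=Y\oplus\overline{Y}$, the product of the determinants of the $a$-dimensional composition factors of the $\Gamma$-module $\Lambda\otimes\CC$ equals $|\chi|^2$.

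Now consider a composition series of the $\Gamma$-module $\Lambda\otimes\QQ$. Each factor contains an invariant lattice, so its determinant takes only the values $\pm1$. Its complexification is a sum of Galois conjugate irreducible modules, and these all have the same dimension. Hence $|\chi|^2$ is the product of the determinants of some of the rational factors, and $|\chi|=1$ on $\Gamma$. Since $\tilde L/\Gamma$ is compact, the holomorphic character $\chi$ is bounded and therefore trivial.\qed

We now write $S=S'\times S''$. Here $S'$ is the product of $S_0$, the active factors of type $A_1$, and the active factors of type $A_2$ with $|\Psi_i|=2$. The group $S''$ is the product of all other active factors. Let $\fk{v}^+\subset\fk{v}$ be the subspace annihilated by the positive root vectors of $S''$, and set
$$
\fk{e}^+:=\pi(\fk{v}^+),\qquad e^+:=\dim\fk{e}^+.
$$
Let $h$ be the sum of the positive coroots of $S''$, and $f$ the sum of the vectors $X_{-\alpha}$ over the simple roots $\alpha$ of $S''$. These two elements of $\fk{p}$ are the semisimple and the lowering element of a principal subalgebra $\fk{sl}_2\subset\fk{s}''$ (see \cite{Ko}). For every positive root $\beta$ of $S''$ we have $\beta(h)=2\hgt\beta$.

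The next lemma is the central step of the paper.

\begin{lemma}\label{key}\sl Let $\mu$ be the highest weight of an irreducible $S''$-submodule of $\fk{v}$. Then there are antichains ${\cal A}_i\subset\Psi_i$, one for each factor $S_i$ of $S''$, such that
$$
\mu(h)\le e-e^++2\sum_i\sum_{\beta\in{\cal A}_i}\hgt\beta.
$$
\end{lemma}

\noindent{\bf Proof:} For $\mu=0$ we take empty antichains. Let $\mu\ne 0$, and let $v\in\fk{e}$ be the image of a highest weight vector of the $S$-module $\fk{v}$ whose weight restricts to $\mu$. Recall that $v\ne 0$.

We have $\rad\fk{j}=\rad\fk{p}+\rad\fk{g}$. The nilpotent ideal $[\fk{j},\rad\fk{j}]$ therefore contains $\fk{u}$ and all weight vectors of $\fk{v}$ of non-zero weight. Hence $\pi(\fk{u})\subset\fk{n}$ and $v\in\fk{n}$. Choose $\nu$ so that $v\in\fk{n}^{\nu}\setminus\fk{n}^{\nu+1}$. Let $Y:=\fk{n}^{\nu}/\fk{n}^{\nu+1}$, and let $Y'\subset Y$ be the image of $\fk{e}\cap\fk{n}^{\nu}$. Since $\fk{u}$ acts trivially on $Y$, this is a completely reducible $P$-module, and the class of $v$ generates an irreducible submodule.

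Take a composition series of the $\fk{l}$-module $Y$ that passes through $Y'$, and split it as a series of $P$-modules. We obtain $Y=\bigoplus_t F_t$, where $Y'$ is the sum of some of the $F_t$. We can choose the splitting and the numbering so that the class of $v$ lies in $F_0\subset Y'$.

Let $s_t$ be the average of the eigenvalues of $h$ on $F_t$. By Lemma \ref{trace}, the sum of the $s_t$ over all $t$ with $\dim F_t=\dim F_0$ is zero. For $t\ne 0$ let $-a_t$ be the smallest eigenvalue of $h$ on $F_t$. Let $I'$ be the set of $t\ne 0$ with $a_t>0$ and $F_t\subset Y'$, and let $I''$ be the set of the other $t\ne 0$ with $a_t>0$. Since $s_t\ge-a_t$, we obtain
$$
s_0\le\sum_{t\in I'}a_t+\sum_{t\in I''}a_t.
$$

Next we compute $s_0$. On an irreducible $\fk{l}$-module $\rad\fk{j}$ acts by scalars, and $R$ commutes with the simple factors of the chosen Levi subgroup of $G$ that do not occur in $S$. Hence $F_0$ is a sum of isomorphic irreducible $R$-modules. Let $h'$ be the sum of the positive coroots of $R\cap S''$, and $f'$ the sum of the $X_{-\alpha}$ over its simple roots. Let $f^*\in\fk{p}$ be the raising element that completes them to an $\fk{sl}_2$-triple. (All three are zero if $R\cap S''$ is a torus.) The element $h-h'$ is central in the Lie algebra of $R$, and $h'$ has trace zero on $F_0$. Hence $s_0=\mu(h)-a_0$, where $a_0:=\mu(h')$. Thus
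\begin{equation}
\mu(h)\le a_0+\sum_{t\in I'}a_t+\sum_{t\in I''}a_t.\label{balance}
\end{equation}

Consider $t\in I''$. The module
$$
Y/Y'=(\fk{n}^{\nu}+\fk{e})/(\fk{n}^{\nu+1}+\fk{e})
$$
is a quotient of two ideals of $\fk{p}/\fk{i}$. A weight vector of $F_t$ with $h$-eigenvalue $-a_t$ is therefore represented by a root vector $X_{-\beta_t}$ of a factor $S_i$ of $S''$. Here $\beta_t\in\Psi_i$ and $a_t=2\hgt\beta_t$. The roots $\beta_t$ are distinct, since root spaces are one-dimensional. The negative root vectors of $S''$ preserve $F_t$ and lower the eigenvalues of $h$, so they annihilate the class of $X_{-\beta_t}$. It follows that $\pi(X_{-\gamma})\in\fk{n}^{\nu+1}+\fk{e}$ for all $\gamma>\beta_t$. Hence the roots $\beta_t$ belonging to $S_i$ form an antichain ${\cal A}_i$.

In view of (\ref{balance}), it remains to show that
\begin{equation}
a_0+\sum_{t\in I'}a_t\le e-e^+.\label{strings}
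\end{equation}
For $t\in I'$ choose $w_t\in\fk{e}\cap\fk{n}^{\nu}$ with $hw_t=-a_tw_t$ whose class is a non-zero element of $F_t$. Then $fw_t\in\fk{n}^{\nu+1}$. In the $\fk{sl}_2$-module $\fk{v}$ the operator $f^{a}$, $a>0$, maps the $a$-eigenspace of $h$ onto the $(-a)$-eigenspace. The same is then true in the quotient $\fk{e}$. Hence $w_t=f^{a_t}w_t'$ for some $w_t'\in\fk{e}$ with $hw_t'=a_tw_t'$. We claim that the vectors
\begin{equation}
f^lv\quad(1\le l\le a_0),\qquad f^lw_t'\quad(t\in I',\ 1\le l\le a_t)\label{vectors}
\end{equation}
are linearly independent modulo $\fk{e}^+$. This will prove (\ref{strings}).

Since $\fk{e}^+$ is $h$-invariant, it is enough to consider a relation
$$
\xi_0f^{l_0}v+\sum_{t\in I'}\xi_tf^{l_t}w_t'=z\in\fk{e}^+
$$
in which all terms have the same $h$-eigenvalue $b$. By the definition of $\fk{v}^+$, we have $z=0$ if $b<0$, and $f^{b+1}z=0$ if $b\ge 0$.

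Suppose that $\xi_t\ne 0$ for some $t\in I'$, and let $a$ be the largest of the corresponding numbers $a_t$. From $b=a_t-2l_t$ we see that $p:=(a+b)/2$ is a non-negative integer and that $p\ge b+1$. Apply $f^p$ to the relation. The right-hand side vanishes. Since $p+l_t=(a+a_t)/2$, the terms with $a_t<a$ are mapped into $\fk{n}^{\nu+1}$, and those with $a_t=a$ become $\xi_tw_t$. The class of the first term lies in $F_0$. This contradicts the fact that the sum of the $F_t$ is direct.

Thus $\xi_0f^{l_0}v=z$. The element $f^*$ annihilates $\fk{e}^+$. On $Y$ the element $f$ acts as $f'$, and the class of $f^*f^{l_0}v$ is $l_0(a_0-l_0+1)$ times the class of $v$. Hence $\xi_0=0$, and the vectors (\ref{vectors}) are independent modulo $\fk{e}^+$.\qed

The last two lemmas concern a single simple Lie algebra. We denote its rank by $r$ and the number of its positive roots by $N$, and define $h$ and $f$ for it as above.

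\begin{lemma}\label{antichain}\sl Let $r\ge 2$, let $\Psi$ be a lower set that contains all simple roots, and let ${\cal A}\subset\Psi$ be an antichain. For type $A_2$ assume that $|\Psi|=3$. Then
$$
2\sum_{\beta\in{\cal A}}\hgt\beta\le N+|\Psi|-2.
$$
\end{lemma}

\noindent{\bf Proof:} Let $\sigma$ be the sum of the heights of the elements of ${\cal A}$. Let $\fk{m}$ be the span of all negative root vectors, graded by height. Let $\fk{c}$ be the span of those $X_{-\gamma}$ for which $\gamma\notin\Psi$ or $\gamma>\beta$ for some $\beta\in{\cal A}$. This subspace is $f$-invariant.

By the representation theory of $\fk{sl}_2$, the element $f$ maps each graded component of $\fk{m}$ onto the next one. So each $X_{-\beta}$, $\beta\in{\cal A}$, is the last member of a string $Z,fZ,f^2Z,\dots$ of length $\hgt\beta$ that starts in height 1. In $\fk{m}/\fk{c}$ these last members are independent and are annihilated by $f$. Hence all members of the strings are independent there, and
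$$
\sigma\le\dim\fk{m}/\fk{c}\le|\Psi|.
$$
If $\sigma\le|\Psi|-1$, the assertion follows from $|\Psi|\le N$.

Suppose that $\sigma=|\Psi|$. Then the strings form a basis of $\fk{m}/\fk{c}$, and no element of $\Psi$ is greater than an element of ${\cal A}$. There are $r$ roots of height 1 and only $r-1$ roots of height 2, so ${\cal A}$ contains a simple root $\alpha$. Thus $\Psi$ omits all roots greater than $\alpha$. For type $A_2$ this contradicts $|\Psi|=3$. For the other types the highest root has height at least 3, so at least two roots are omitted. Then $2\sigma=2|\Psi|\le N+|\Psi|-2$.\qed

Set $q:=3^{1/3}$. We will use the inequalities
\begin{equation}
a\le q^a,\qquad 1+a/3\le q^a,\qquad a=0,1,2,\dots\label{q}
\end{equation}

\begin{lemma}\label{weyl}\sl Let $r\ge 2$. For every dominant weight $\mu$ we have
$$
\dim V_{\mu}\le\kappa\,q^{\,r+\mu(h)},
$$
where $\kappa=8/9$ for type $A_2$, and $\kappa=2/3$ for all other types.
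\end{lemma}

\noindent{\bf Proof:} By Weyl's formula, $\dim V_{\mu}$ is the product of the numbers $1+\mu(\alpha^{\vee})/\hgt\alpha^{\vee}$ over the positive coroots $\alpha^{\vee}$, and $\mu(h)$ is the sum of the numbers $\mu(\alpha^{\vee})$. Write $b=\mu(\alpha^{\vee})$. Then the ratio $\dim V_{\mu}/q^{r+\mu(h)}$ is at most the product of the factors
$$
\phi_1(b):=\frac{1+b}{q^{1+b}},\qquad\phi_2(b):=\frac{1+b/2}{q^b},\qquad\phi_3(b):=\frac{1+b/3}{q^b},
$$
taken over the coroots of height 1, of height 2, and of height at least 3, respectively. The coroots of heights 1 and 2 correspond to the vertices and the edges of the Dynkin diagram, which is a tree. The value of $b$ at an edge is the sum of its values at the two ends.

All these factors are at most 1, with the exception of $\phi_2(1)=3/(2q)$. Furthermore, $\phi_2$ decreases for $b\ge 1$, $\phi_3$ decreases for $b\ge 0$, and
\begin{equation}
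\phi_1(0)\phi_2(1)<\phi_1(1)\phi_2(1)=1.\label{pair}
\end{equation}

Suppose first that $b\ge 1$ at every vertex. Then $\phi_2(1)$ does not occur. For type $A_2$, either both values are 1 and the ratio equals $8/9$, or the edge gives a factor at most $\phi_2(3)=5/6$. For the other types, a coroot of height 3 gives a factor at most $\phi_3(3)=2/3$.

Suppose now that $b=0$ at some vertex. Pair every other vertex with the first edge of the path leading from it to the chosen vertex. By (\ref{pair}), each pair contributes at most 1. So the vertices and edges together contribute at most $\phi_1(0)=1/q<8/9$, which settles type $A_2$. For the other types, if $\mu\ne 0$, the highest coroot gives a further factor at most $\phi_3(1)$, and $\phi_3(1)/q=4/(3q^2)<2/3$. If $\mu=0$, the ratio is $q^{-r}<2/3$.\qed

\noindent{\bf Proof of Theorem \ref{type3}:} Suppose that $S'$ has $k$ active factors of type $A_1$ and $s$ active factors of type $A_2$. For a factor of the latter kind, $\fk{i}\cap\fk{u}_i$ is a non-zero proper submodule of $\fk{u}_i$, so $P_i$ is a Borel subgroup. Its component of $\delta$ is then the highest root, and $c_i=7$. Hence the sum of the $c_i$ over the active factors of $S'$ is
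$$
c':=3k+7s,
$$
and the restriction $\delta'$ of $\delta$ to $S'$ satisfies $\dim V_{\delta'}=3^k8^s\le q^{c'}$.

Every active factor of rank at least 2 has $c_i\ge 7$, so $n'\ge 8$. Also $\dim S_i=r_i+2N_i\le 2c_i$ for every active factor. Therefore
\begin{equation}
d(M)\le m(m+2)+2(n'-e)+\dim\fk{v}.\label{dM}
\end{equation}
Set
$$
\omega:=\min\left\{\left\lfloor\frac{n'-1}{3}\right\rfloor,\ \frac{n'-2}{3}\right\},
$$
and note that $q^{n'-3}\le 3^{\omega}$. We will show that either $d(M)\le n^2$, or
\begin{equation}
d(M)\le m(m+2)+2n'+0.962\cdot 3^{\omega}.\label{goal}
\end{equation}

{\bf Case 1.} {\it Suppose that $S''$ is trivial.} Then $s\ge 1$, and hence $3(k+2s)\le c'-1\le n'-2$. Thus $k+2s\le\omega$. By Proposition \ref{basic},
$$
\dim\fk{v}\le 3^k8^s+e-1\le\frac89\cdot 3^{\omega}+e-1,
$$
and (\ref{goal}) follows from (\ref{dM}).

{\bf Case 2.} {\it Suppose that $S''$ has $\ell\ge 1$ factors.} We apply Lemma \ref{det} to the group $S'$ and the map $\fk{v}^+\to\fk{e}^+$. The largest $S'$-submodule of its kernel is $T$-invariant. If it were non-zero, it would contain a highest weight vector for $S$, which is impossible. Next, $\fk{e}/\fk{e}^+$ is a quotient of $\fk{v}$ as a module over $P\cap S'$. So the $S'$-weight $\delta(\fk{e}/\fk{e}^+)=\delta'-\delta(\fk{e}^+)$ is dominant, and Weyl's formula gives $\dim V_{\delta(\fk{e}^+)}\le\dim V_{\delta'}$. Hence
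$$
\dim\fk{v}^+\le q^{c'}+e^+-1.
$$

The number $\dim\fk{v}^+$ is the number of irreducible summands of the $S''$-module $\fk{v}$. Let $V_{\mu}$ be a summand of the largest dimension. By Lemmas \ref{key} and \ref{antichain}, with sums taken over the factors of $S''$,
$$
\sum_ir_i+\mu(h)\le e-e^++\sum_i(c_i-2)=n'-c'-e^+-2\ell.
$$
We apply Lemma \ref{weyl} to each factor, and denote the product of the constants by $\kappa$. This yields
\begin{equation}
\dim\fk{v}\le\kappa\left(q^{c'}+e^+-1\right)q^{\,n'-c'-e^+-2\ell},\qquad\kappa\le 8/9.\label{v}
\end{equation}

{\bf Case 2.1.} {\it Suppose that $c'>0$.} Then $q^{c'}\ge 3$, and by (\ref{q}) we have
$$
q^{c'}+e^+-1\le q^{c'}\left(1+\frac{e^+-1}{3}\right)\le q^{c'+e^+-1}.
$$
Thus $\dim\fk{v}\le(8/9)\,q^{n'-3}$, and (\ref{goal}) holds.

{\bf Case 2.2.} {\it Suppose that $c'=0$ and that $S''$ is not a single factor of type $A_2$.} By (\ref{v}) and (\ref{q}) we have $\dim\fk{v}\le\kappa\,q^{n'-2\ell}$. For $\ell\ge 2$ this is at most $q^{-1}q^{n'-3}$. For $\ell=1$ it is at most $(2q/3)\,q^{n'-3}$. Since $q^{-1}<2q/3<0.962$, we again obtain (\ref{goal}).

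{\bf Case 2.3.} {\it Suppose that $c'=0$ and that $S''$ is a single factor of type $A_2$.} Then $n'=8+e\ge 9$. The dimension of $V_{\delta}$ is 27 if $P\cap S''$ is a Borel subgroup, and 10 otherwise. Proposition \ref{basic} gives
$$
d(M)\le m(m+2)+n'+26\le(m+n')^2\le n^2.
$$

If $d(M)\le n^2$, the theorem holds, because $n^2<D(n)$ for $n\ge 19$ by (\ref{numbers}). It remains to deduce the theorem from (\ref{goal}).

Let $n\le 18$. The number $3^{\omega}$ is at most $27$ for $8\le n'\le 12$, at most $81$ for $13\le n'\le 15$, less than $169$ for $n'=16$, and equal to $243$ for $n'=17,18$. In all these cases $2n'+3^{\omega}\le(n')^2$. Hence
$$
d(M)\le m(m+2)+(n')^2\le(m+n')^2\le n^2.
$$

Let $n=3K+1+j\ge 19$. If $n'\le 3K$, then $\omega\le K-1$, and (\ref{goal}), (\ref{numbers}) give
$$
d(M)\le n^2+2n+3^{K-1}\le 3^K<D(n).
$$
If $n'\ge 3K+1$, then $m\le j$, $n'\le 3K+3$ and $\omega\le K$. In this case (\ref{goal}), (\ref{numbers}) give
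$$
d(M)\le j(j+2)+6K+6+0.962\cdot 3^K<D(n).
$$
This proves the theorem.\qed

\section{Manifolds with Groups of Maximal Dimension}\label{secmain}

We can now state and prove the main result, which contains formula (\ref{mainformula}).

\begin{theorem}\label{main}\sl Let $M$ be a connected compact homogeneous complex manifold of dimension $n\ge 2$.
\vspace{0.2cm}

\noindent (A) If $n\le 18$, then $d(M)\le n^2+2n$. Moreover, $d(M)\ge n^2+1$ if and only if $M$ is holomorphically equivalent to one of the following:
\vspace{0.2cm}

(i) $\CC\PP^n$, where $d(M)=n^2+2n$;

(ii) $\CC\PP^{n-1}\times\CC\PP^1$, where $d(M)=n^2+2$;

(iii) $M_{\Gamma}$ for a lattice $\Gamma\subset L_5$, where $n=16$ and $d(M)=n^2+2$;

(iv) ${\cal Q}_3$, where $n=3$ and $d(M)=n^2+1$.
\vspace{0.2cm}

\noindent (B) If $n=3K+1+j\ge 19$ with $0\le j\le 2$, then
$$
d(M)\le 3^K+3K+j(j+2).
$$
Equality holds if and only if $M$ is holomorphically equivalent to $M_{\Gamma}\times\CC\PP^j$ for a lattice $\Gamma\subset L_K$.
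\end{theorem}

\noindent{\bf Proof:} For a manifold of type II with $k$ active factors we have $1\le k\le(n-1)/3$, and the bound of Theorem \ref{type2} equals
$$
\Phi(k):=3^k+3k+(n-3k)^2-1.
$$

Let $n\le 18$, so that $k\le 5$. For fixed $k$ the difference $n^2-\Phi(k)$ increases by $6k$ when $n$ increases by 1. At $n=3k+1$ it equals $10$, $34$, $64$, $76$, $-2$ for $k=1,\dots,5$, respectively. Hence $\Phi(k)>n^2$ only for $k=5$, $n=16$, and then $\Phi(k)=258$. In this case $m=0$ and $e=1$, so $\fk{v}$ is a non-zero submodule of the irreducible module $W_5$. Thus $d(M)=258$, and $M$ is equivalent to some $M_{\Gamma}$ by Theorem \ref{type2}. Together with Theorems \ref{type1} and \ref{type3}, this shows that every manifold with $d(M)\ge n^2+1$ is on the list.

Conversely, the values of $d(M)$ in (i), (ii), (iv) are well known. A manifold in (iii) has $d(M)\ge 258$ by (\ref{lower}). It is not simply-connected, so by Theorems \ref{type1} and \ref{type3} it is of type II. Hence $d(M)=258$. This proves (A).

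Let $n\ge 19$. Manifolds of type I have $d(M)\le n^2+2n<D(n)$, and manifolds of type III have $d(M)<D(n)$ by Theorem \ref{type3}. The function $\Phi$ is convex, and $\Phi(1)<n^2<D(n)=\Phi(K)$. Hence $\Phi(k)<D(n)$ for $1\le k<K$. Statement (B) now follows from Theorem \ref{type2} and (\ref{lower}).\qed

\end{document}
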